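# The norm equation in von Neumann algebra preduals and optimal mixing of modular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Ueda proved that the equation $\|\varphi\pm\psi\|=\|\varphi\|=\|\psi\|$ is solvable for every $\varphi\in M_*$ if $M$ has no factor summand of type I or III₁. We weaken their hypothesis, strengthen their conclusion, and prove the converse for arbitrary von Neumann algebras. We also show that the equation fails quantitatively on every type III₁ factor with separable predual. On such a factor, a dense set of states has countable Lebesgue modular spectrum, and we determine exactly which decay rates of modular correlations are possible. This solves a problem of Marrakchi and Vaes.

## 1. Introduction

All states are normal. A von Neumann algebra is called *separable* if its predual is. A *factor summand* of $M$ is an algebra $Mz$, with $z$ a minimal central projection. We write $c(M)$ for the continuous core. For $0\ne\chi\in M_*^+$ with support $s(\chi)$, we write $M_\chi$ for the centralizer of $\chi$ in $s(\chi)Ms(\chi)$.

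Martín and Ueda [MU] asked when, for every $\varphi\in M_*$, there is $\psi\in M_*$ with
$$\|\varphi\pm\psi\|=\|\varphi\|=\|\psi\|.\tag{$\diamondsuit$}$$
For $\|\varphi\|=1$, a *girth curve* through $\varphi$ is a curve of length 2 in the unit sphere from $\varphi$ to $-\varphi$. Its midpoint solves $(\diamondsuit)$.

### Best previously known results

* Martín and Ueda [MU, Theorem 2.4] proved that $(\diamondsuit)$ is always solvable if $M$ has no factor summand of type I or III₁. They showed that solvability fails for the hyperfinite III₁ factor.
* Marrakchi and Vaes [MV, Theorem A] proved that a generic state on any separable III₁ factor has trivial centralizer. Hence the Martín–Ueda condition is also necessary when $M$ is separable. Ultrapowers show that it is not necessary in general [MV, Remark 2.7].

These results give no criterion for nonseparable III₁ summands, and in the separable case they give only weak mixing of the modular flow. Marrakchi and Vaes ask [MV, Open problem 4.1] whether every separable III₁ factor has a state whose modular representation on $L^2(M)\ominus\mathbb C$ is mixing, or even a multiple of the regular representation.

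### New results

Call a III₁ factor $F$ *countably irreducible* if, for a nonzero σ-finite projection $p\in F$, some countable set $S\subset c(pFp)$ satisfies $S'\cap c(pFp)=\mathbb C$. All such projections are equivalent, so the choice of $p$ does not matter. Separable III₁ factors are countably irreducible. The tensor product of one with uncountably many copies of $(M_2(\mathbb C),\mathrm{tr})$ is not (compare [MV, Remark 3.6]).

Let $\mathrm{cov}(\mathcal M)$ be the least number of meagre sets covering $\mathbb R$, or equivalently any perfect Polish space. It lies between $\aleph_1$ and $\mathfrak c=2^{\aleph_0}$, and it equals $\mathfrak c$ under Martin's axiom.

**Theorem A.** *For an arbitrary von Neumann algebra $M$, consider the following conditions.*

* **(a)** *No factor summand of $M$ is of type I or is a countably irreducible III₁ factor.*
* **(b)** *For every separable subspace $X\subset M_*$ there is a separable subspace $Y\subset M_*$ in which $(\diamondsuit)$ has a solution for every $\varphi\in X$.*
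* **(c)** *Equation $(\diamondsuit)$ has a solution for every $\varphi\in M_*$.*

*Then:*

1. *(a) ⇔ (b) ⇒ (c). Under (a), $Y$ can be chosen to contain a girth curve through every unit vector of $X$.*
2. *If $M_*$ has density character less than $\mathrm{cov}(\mathcal M)$, all three conditions are equivalent.*
3. *Every separable III₁ factor embeds with expectation in a III₁ factor whose predual has density character $\mathfrak c$ and which satisfies (c) but not (a).*

Part 1 has a strictly weaker hypothesis and a strictly stronger conclusion than [MU, Theorem 2.4], and it includes the converse. We do not characterize (c) itself at all densities. By parts 2 and 3, the equivalence of (a) and (c) at density $\aleph_1$ is independent of ZFC: it holds under Martin's axiom with $\mathfrak c>\aleph_1$, and it fails if $\mathfrak c=\aleph_1$.

For a faithful state $\varphi$, put
$$C_\varphi^{x,y}(t)=\varphi(y^*\sigma^\varphi_t(x))-\varphi(y^*)\varphi(x).$$
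Call a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ *admissible* if
$$\int_0^\infty\rho(t)e^{-\pi t}\,dt<\infty .$$

**Theorem B.** *Let $M$ be a separable III₁ factor, let $D\subset M$ be countable, and let $\rho$ be admissible. The faithful states $\varphi$ with all three of the following properties are norm dense in the state space.*

* **(i)** *$C_\varphi^{x,y}(t)=O(e^{-\rho(|t|)})$ for all $x,y\in D$.*
* **(ii)** *The representation $\Delta_\varphi^{it}$ on $L^2(M,\varphi)\ominus\mathbb C$ is a countably infinite multiple of the regular representation of $\mathbb R$.*
* **(iii)** *For each $x\in D$ there is $K_x<\infty$ such that every $\psi\in M_*$ with $\|\varphi\pm\psi\|\le1$ satisfies*
$$|\psi(x)|\le K_x(1-\|\psi\|)^{1/4}.$$

*Conversely, if a nondecreasing $\rho$ is not admissible, then no faithful state $\varphi$ and nonscalar $x$ satisfy $C_\varphi^{x,x}(t)=O(e^{-\rho(|t|)})$.*

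Property (ii) solves [MV, Open problem 4.1] in its stronger form. The rate in (i) is optimal. For example, decay $\exp(-e^{a|t|})$ occurs on every separable III₁ factor if $a<\pi$, and on none if $a=\pi$. When $D$ is weak\* dense, (iii) is a quantitative form of the insolvability of $(\diamondsuit)$.

## 2. Results used

**(F1)** [MU, Lemma 2.3] If $M$ has diffuse center, or is a factor of neither type I nor type III₁, then $M_\chi$ is diffuse for every $0\neq\chi\in M_*^+$.

**(F2)** [MU, Theorem 2.5 and proof of Proposition 2.10] Let $\varphi=v|\varphi|\neq0$ be a polar decomposition. The solutions of $(\diamondsuit)$ are the functionals $v(e_+-e_-)|\varphi|$, where $e_\pm$ are complementary projections of $M_{|\varphi|}$ with $|\varphi|(e_+)=|\varphi|(e_-)$. If $M_{|\varphi|}$ is diffuse and $\|\varphi\|=1$, there is a girth curve through $\varphi$.

**(F3)** On a separable III₁ factor $M$, the faithful states with *irreducible centralizer*, meaning $M_\varphi'\cap M=\mathbb C$, are norm dense in the state space.

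**(F4)** Let $N\subset P$ be separable von Neumann algebras with a faithful normal expectation $E:P\to N$. Suppose that $N$ is a III₁ factor and $c(N)'\cap c(P)=\mathbb C$. Then $\chi\circ E$ is faithful with trivial centralizer for a dense $G_\delta$ set of states $\chi$ on $N$.

Statement (F3) is [H, Theorem 3.1] when $M$ has trivial bicentralizer. Statement (F4) is [MV, Theorem 4.3 and Remark 4.4], based on [Ma], when $N$ has trivial bicentralizer. Every separable III₁ factor has trivial bicentralizer, by the recent theorem of Houdayer and Marrakchi [HM, Theorem C]; Zhou [Z] gives an independent proof. These two preprints enter only through (F3) and (F4).

**(F5)** Popa's local quantization [P2, Theorem A.1.2]. Given finitely many elements $x$ of a II₁ factor and $\varepsilon>0$, there is a finite partition of unity into projections $p_j$ such that $\|\sum_jp_jxp_j-\tau(x)1\|_2<\varepsilon$ for all of them.

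**(F6)** [T, §IX.1] If faithful states $\varphi_n$ converge in norm to a faithful state $\varphi$, then $\sigma_t^{\varphi_n}(x)\to\sigma_t^\varphi(x)$ strongly, locally uniformly in $t$. Hence $C_{\varphi_n}^{x,y}\to C_\varphi^{x,y}$ locally uniformly.

We use standard modular theory freely [T].

## 3. Proof of Theorem B

Write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. Adding scalars to $x$ or $y$ does not change $C_\varphi^{x,y}$, and $|C_\varphi^{x,y}|\le\|x\|\|y\|$.

As in [MV], we perturb a state by a step function on a fine partition. We choose the steps at random. On an arbitrarily long time interval, this multiplies the correlations by a prescribed function, up to a small error. That function is the one predicted by free independence in ultrapowers (compare [HI]). Successive perturbations then control successive time intervals.

### 3.1. One perturbation

The refinement argument in the first lemma is Popa's [P1].

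**Lemma 1.** *Let $\varphi$ have irreducible centralizer $Q$, let $F\subset\ker\varphi$ be finite, and let $\varepsilon>0$. There is a finite partition of unity $(p_j)$ in $Q$ with $\varphi(p_j)<\varepsilon$ for all $j$ and $\|\sum_jp_jxp_j\|_\varphi<\varepsilon$ for all $x\in F$.*

*Proof.* The algebra $Q$ is a II₁ factor. Let $E_Q$ be the $\varphi$-preserving expectation onto it. For a partition $\mathcal P=(p_j)$ in $Q$, the map $E_{\mathcal P}(x)=\sum_jp_jxp_j$ is an orthogonal projection for $\|\cdot\|_\varphi$. It commutes with $E_Q$ and decreases under refinement. By (F5), choose $\mathcal P$ with $\|E_{\mathcal P}E_Q(x)\|_\varphi<\varepsilon/2$ for $x\in F$.

Suppose that $y=E_{\mathcal P}(x-E_Q(x))\ne0$, and put $Q_0=\bigoplus_jp_jQp_j$. Consider the element of least $\|\cdot\|_\varphi$ in the weak\* closed convex hull of $\{uyu^*:u\in\mathcal U(Q_0)\}$. It lies both in $Q_0'\cap M=\bigoplus_j\mathbb Cp_j$ and in $\ker E_Q$, so it is zero. Hence some $u\in\mathcal U(Q_0)$ satisfies $\|uyu^*-y\|_\varphi>\|y\|_\varphi$. We may take $u$ to have finite spectrum.

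Refine $\mathcal P$ to $\mathcal P'$ using the spectral projections of $u$. Since $u$ commutes with $E_{\mathcal P'}(y)$, we get $\|y\|_\varphi<2\|y-E_{\mathcal P'}(y)\|_\varphi$. Therefore
$$\|E_{\mathcal P'}(y)\|_\varphi^2\le\tfrac34\|y\|_\varphi^2.$$
Finitely many repetitions give $\|E_{\mathcal P}(x-E_Q(x))\|_\varphi<\varepsilon/2$ for all $x\in F$. A last refinement gives $\varphi(p_j)<\varepsilon$. ∎

For a random variable $\kappa>0$ with $\mathbb E\kappa=1$, put
$$m_\kappa(t)=\mathbb E(\kappa^{it})\,\mathbb E(\kappa^{1-it}).$$
Both factors are characteristic functions of probability measures, so $m_\kappa$ is one too. If such variables satisfy $\kappa_n\to\kappa$ in $L^1$, then $m_{\kappa_n}\to m_\kappa$ locally uniformly.

**Lemma 2.** *Let $\kappa$ be as above, $\varphi$ a faithful state, $F\subset M$ finite, and $T,\eta>0$. There is a faithful state $\varphi'$ with irreducible centralizer such that $\|\varphi'-\varphi\|<\mathbb E|\kappa-1|+\eta$ and*
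$$|C_{\varphi'}^{x,y}(t)-m_\kappa(t)C_\varphi^{x,y}(t)|<\eta\qquad(x,y\in F,\ |t|\le T).$$

*Proof.* By (F3) and (F6), we may assume that $\varphi$ has irreducible centralizer, and we may ignore that requirement for $\varphi'$. We may also assume that $F$ consists of contractions in $\ker\varphi$. By $L^1$ approximation, assume that $\kappa$ takes finitely many values, with maximum $K$.

Take a partition $(p_j)$ from Lemma 1 for a small $\varepsilon$. Let $\kappa_j$ be independent copies of $\kappa$, and put $k=\sum_j\kappa_jp_j\in M_\varphi$. For $x,y\in F$, set
$$Z(t)=\varphi\big(k^{1-it}y^*k^{it}\sigma_t^\varphi(x)\big)=\sum_{j,l}\kappa_j^{it}\kappa_l^{1-it}\,b_{jl}(t),$$
where $b_{jl}(t)=\varphi\big((p_jyp_l)^*\sigma_t^\varphi(p_jxp_l)\big)$. Then $\sum_{j,l}b_{jl}=C_\varphi^{x,y}$, and
$$|b_{jl}(t)|\le w_{jl}:=\tfrac12\big(\|p_jxp_l\|_\varphi^2+\|p_jyp_l\|_\varphi^2\big).$$
We have $\sum_{j,l}w_{jl}\le1$ and $\sum_jw_{jj}\le\varepsilon^2$. Moreover,
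$$\sum_l\|p_lxp_j\|_\varphi^2\le\varphi(p_j),\qquad\sum_l\|p_jxp_l\|_\varphi^2=\varphi(x^*p_jx).$$
Since $\varphi$ is faithful, $\varphi(x^*px)\to0$ when $p$ is a projection with $\varphi(p)\to0$. Thus $d=\max_j\sum_l(w_{jl}+w_{lj})$ tends to zero with $\varepsilon$.

For $j\ne l$, the coefficient $\kappa_j^{it}\kappa_l^{1-it}$ has mean $m_\kappa(t)$. Terms of $Z(t)$ with disjoint index sets are independent. Hence
$$|\mathbb EZ(t)-m_\kappa(t)C_\varphi^{x,y}(t)|\le2\varepsilon^2,\qquad\operatorname{Var}Z(t)\le2K^2d.$$

The functions $Z$ are equicontinuous, uniformly in the partition and the sample. Indeed, $\|k^{it}-k^{is}\|\le|t-s|\max|\log\kappa|$, and $t\mapsto\sigma_t^\varphi(x)$ is $\|\cdot\|_\varphi$-continuous. Chebyshev's inequality on a finite net in $[-T,T]$ therefore gives
$$\sup_{|t|\le T}|Z(t)-m_\kappa(t)C_\varphi^{x,y}(t)|\to0$$
in probability as $\varepsilon\to0$.

Also $\varphi(k)\to1$ and $\varphi(|k-1|)\to\mathbb E|\kappa-1|$ in probability, since both variances are at most $K^2\varepsilon$. Finally, $|\varphi(kx)|=|\varphi(k\sum_jp_jxp_j)|\le K\varepsilon$ for $x\in F$.

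Put $\varphi'=\varphi(k\,\cdot)/\varphi(k)$. Its modular group is $\operatorname{Ad}k^{it}\circ\sigma_t^\varphi$, so
$$C_{\varphi'}^{x,y}(t)=\frac{Z(t)}{\varphi(k)}-\overline{\varphi'(y)}\varphi'(x),\qquad\|\varphi'-\varphi\|\le\varphi(|k-1|)+|\varphi(k)-1|.$$
For small $\varepsilon$, all the required inequalities hold together with positive probability. ∎

### 3.2. Choosing the random variable

**Lemma 3.** *Let $\rho$ be admissible and $\delta>0$. There is $\kappa>0$ with $\mathbb E\kappa=1$ and $\mathbb E|\kappa-1|<\delta$ such that $|m_\kappa(t)|\le e^{-\rho(|t|)}$ for all sufficiently large $|t|$.*

*Proof.* Multiply $1+\rho$ by a sufficiently slowly increasing unbounded function. This gives an admissible $\tilde\rho$ with $\tilde\rho/(1+\rho)\to\infty$.

Harmonic measure for the strip $0<\operatorname{Im}z<1/2$ has density comparable to $e^{-2\pi|t|}$. So the boundary data $\tilde\rho(2|t|)$ on $\mathbb R$ and $0$ on $\mathbb R+i/2$ have a finite Poisson integral. Let $W$ be a holomorphic function with this real part. Since $\operatorname{Re}W\ge0$, the function $W$ has finite boundary values almost everywhere.

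For $b>0$ and $\varepsilon\ge0$, put
$$G_\varepsilon(z)=\exp(-bz^2-\varepsilon W(z)).$$
By the Paley–Wiener theorem for a strip, there is $g_\varepsilon\in L^2((1+e^s)ds)$ such that $G_\varepsilon(\cdot+iy)$ is the Fourier transform of $e^{ys}g_\varepsilon(s)$ for $0\le y\le1/2$. Dominated convergence on the two boundary lines gives $g_\varepsilon\to g_0$ in $L^2((1+e^s)ds)$ as $\varepsilon\to0$.

Let $V$ be a random variable with density $|g_\varepsilon|^2/\|g_\varepsilon\|_2^2$. For $\varepsilon=0$, it is a centered Gaussian of variance $b$. Choosing first $b$ and then $\varepsilon>0$ small, we get $\mathbb E|e^V-1|<\delta/2$. Then $\kappa=e^V/\mathbb Ee^V$ satisfies $\mathbb E|\kappa-1|<\delta$.

By Plancherel's theorem,
$$|m_\kappa(t)|\le|\mathbb Ee^{itV}|\le\|G_\varepsilon\|_{L^2(\mathbb R)}^{-2}\int_{\mathbb R}|G_\varepsilon(u)G_\varepsilon(u-t)|\,du.$$
On $\mathbb R$ we have $|G_\varepsilon(u)|=e^{-bu^2-\varepsilon\tilde\rho(2|u|)}$ almost everywhere. At least one of $|u|$ and $|u-t|$ is at least $|t|/2$. The integral is therefore $O(e^{-\varepsilon\tilde\rho(|t|)})$, which is $o(e^{-\rho(|t|)})$. ∎

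### 3.3. Construction of the state

Replacing $\rho(t)$ by $\rho(t)+t$, assume that $\rho(t)\ge t$. After rescaling and enlarging $D$, assume that $D=\{x_1,x_2,\dots\}$ is a strongly dense subset of the unit ball. Fix $0<\varepsilon<1$ and a faithful state $\varphi_0$ with irreducible centralizer. By (F3), it suffices to construct $\varphi$ within $\varepsilon$ of $\varphi_0$.

All numerical parameters are fixed before any further state is chosen. By Lemma 3, choose random variables $\kappa^{(n)}$, $n\ge1$, and then numbers $T_0<T_1<\cdots$ with $T_n\ge n$, so that $m_n=m_{\kappa^{(n)}}$ satisfies:

* $\mathbb E|\kappa^{(n)}-1|\le\varepsilon2^{-n-1}$;
* $|m_n(t)-1|\le2^{-n}$ for $|t|\le n$;
* $|m_n(t)|\le e^{-\rho(|t|)}$ for $|t|\ge T_{n-1}$.

Put $\eta_n=\varepsilon2^{-n-1}e^{-\rho(T_n)}$ and $F_0=\emptyset$.

Given $\varphi_{n-1}$, choose a Haar unitary $v_n$ in the II₁ factor $M_{\varphi_{n-1}}$, and set
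$$F_n=F_{n-1}\cup\{x_n,v_n,v_n^2,\dots,v_n^n\}.$$
Lemma 2 gives $\varphi_n$ with irreducible centralizer such that $\|\varphi_n-\varphi_{n-1}\|<\varepsilon2^{-n}$ and
$$|C_{\varphi_n}^{x,y}(t)-m_n(t)C_{\varphi_{n-1}}^{x,y}(t)|<\eta_n\qquad(x,y\in F_n,\ |t|\le T_n).\tag{1}$$
The $\varphi_n$ converge to a state $\varphi$ with $\|\varphi-\varphi_0\|<\varepsilon$.

**The limit is faithful.** Let $\xi_n$ and $\Delta_n$ be the GNS vector and modular operator of $\varphi_n$. Fix $x\in D$, and let $\mu_n$ be the spectral measure of $\log\Delta_n$ at $x\xi_n$. Its Fourier transform is $C_{\varphi_n}^{x,x}+|\varphi_n(x)|^2$. These functions converge locally uniformly, by (1) and the bound on $m_n-1$. By Lévy's continuity theorem, the sequence $(\mu_n)$ is tight.

Let $q=1-s(\varphi)$. Then
$$\|\Delta_n^{1/2}qx\xi_n\|=\|x^*q\xi_n\|\le\varphi_n(q)^{1/2}\to0.$$
Splitting $x\xi_n$ at the spectral value $-R$ gives
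$$\varphi_n(x^*qx)=\langle x\xi_n,qx\xi_n\rangle\le\mu_n((-\infty,-R))^{1/2}+e^{R/2}\varphi_n(q)^{1/2}.$$
Let $n\to\infty$ and then $R\to\infty$. We get $\varphi(x^*qx)=0$, so $qx\,s(\varphi)=0$. By density, $qMs(\varphi)=0$. Since $M$ is a factor, $q=0$.

### 3.4. Verification of the properties

**Proof of (i).** Put $\Pi_n=\prod_{r\ge n}m_r$. This product converges locally uniformly. Iterating (1) and passing to the limit by (F6), we get
$$|C_\varphi^{x,y}(t)-\Pi_n(t)C_{\varphi_{n-1}}^{x,y}(t)|\le\sum_{r\ge n}\eta_r\le e^{-\rho(T_n)}\tag{2}$$
for $x,y\in F_n$ and $|t|\le T_n$.

If $|t|\ge T_{n-1}$, choose $r\ge n$ with $T_{r-1}\le|t|\le T_r$, and apply (2) at stage $r$. Since $|\Pi_r|\le|m_r|$, we obtain
$$|C_\varphi^{x,y}(t)|\le2e^{-\rho(|t|)}\qquad(x,y\in F_n,\ |t|\ge T_{n-1}).\tag{3}$$

**Proof of (ii).** Let $\xi$ and $\Delta$ be the GNS vector and modular operator of $\varphi$, and write $x^\circ=x-\varphi(x)1$. For $x,y\in\bigcup_nF_n$, the spectral measure of $\log\Delta$ at the pair $(x^\circ\xi,y^\circ\xi)$ has density
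$$f_{x,y}(s)=\frac1{2\pi}\int_{\mathbb R} C_\varphi^{x,y}(t)e^{-ist}\,dt.$$
By (3) and $\rho(t)\ge t$, this density is real analytic. The vectors $x^\circ\xi$ are total in $\xi^\perp$, so the spectrum there is absolutely continuous. Write the spectral decomposition as $\xi^\perp=\int_{\mathbb R}^\oplus H_s\,ds$. We must show that $\dim H_s=\infty$ almost everywhere.

The function $\Pi_n$ is an integrable characteristic function. Let $h_n$ be the corresponding continuous probability density. Since $\Pi_n\to1$ pointwise, $\int_{-1}^1h_n\to1$. So for large $n$ there is $s_n$ with $h_n(s_n)\ge1/4$.

For $1\le a,b\le n$, we have $C_{\varphi_{n-1}}^{v_n^a,v_n^b}\equiv\delta_{ab}$. Using (2) for $|t|\le T_n$ and (3) for $|t|>T_n$, we get
$$\sup_s|f_{v_n^a,v_n^b}(s)-\delta_{ab}h_n(s)|\le\frac{(2T_n+6)e^{-T_n}}{2\pi}\le(n+3)e^{-n}.$$
Since $n(n+3)e^{-n}\to0$, the matrix $(f_{v_n^a,v_n^b}(s))_{a,b\le n}$ is invertible at $s=s_n$ for large $n$. Its determinant is analytic, so the matrix is invertible almost everywhere. For almost every $s$, it is the Gram matrix of $n$ vectors of $H_s$. Hence $\dim H_s\ge n$ almost everywhere, for every large $n$.

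**Proof of (iii).** Suppose that $\|\varphi\pm\psi\|\le1$. Then $|1\pm\psi(1)|\le1$, so $\psi(1)=0$ and $\varphi\pm\psi$ are states. Thus $-\varphi\le\psi\le\varphi$. Consequently there is a self-adjoint contraction $a\in M$ with
$$\psi(x)=\langle x\xi,JaJ\xi\rangle=\langle\Delta^{1/4}x\xi,\Delta^{1/4}a\xi\rangle\qquad(x\in M).$$

Let $\mu$ be the spectral measure of $\log\Delta$ at $\Delta^{1/4}a\xi$. Since $\|\Delta^{1/4}x\xi\|\le\|x\|$ for all $x\in M$, we have $\|\psi\|^2\le\mu(\mathbb R)\le1$. Since $a=a^*$, we also have $\int e^{\pm s/2}d\mu=\|a\xi\|^2\le1$. Hence, whenever $1-\|\psi\|<\delta\le2$,
$$\frac18\int s^2\,d\mu\le\int(\cosh(s/2)-1)\,d\mu\le1-\|\psi\|^2\le2\delta.$$
Thus $\int(1+s^2/\delta)\,d\mu\le17$. For $x\in D$, the Cauchy–Schwarz inequality gives
$$|\psi(x)|^2=|\psi(x^\circ)|^2\le17\int\frac{\delta}{\delta+s^2}\,e^{s/2}f_{x,x}(s)\,ds.$$
The integral is at most
$$\pi\sqrt\delta\,\max_{|s|\le1}e^{s/2}f_{x,x}(s)+\delta\|x^\circ\|^2.$$
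Letting $\delta$ decrease to $1-\|\psi\|$ proves (iii).

**Proof of the converse.** Let $\varphi$ be faithful and $x$ nonscalar. By the KMS condition, $C_\varphi^{x,x}$ extends to a bounded continuous function on a closed strip of width 1, holomorphic inside. It is nonzero at $0$. The logarithm of the boundary modulus of a nonzero bounded holomorphic function is integrable for harmonic measure. Hence
$$\int_{\mathbb R}\log|C_\varphi^{x,x}(t)|\,e^{-\pi|t|}\,dt>-\infty.$$
So a bound $O(e^{-\rho(|t|)})$ forces $\rho$ to be admissible. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

We use the following fact repeatedly. A finite von Neumann algebra is diffuse exactly when it has no finite-dimensional summand. In particular, it is diffuse if it contains a diffuse unital von Neumann subalgebra.

### 4.1. Separable pieces

Let $F$ be a von Neumann algebra with a faithful state $\omega$, and realize $c(F)$ as $F\rtimes_{\sigma^\omega}\mathbb R$. A *piece* is a separable unital von Neumann subalgebra $P\subset F$ that is invariant under $\sigma^\omega$. It has an $\omega$-preserving expectation $E_P$, which extends to $\tilde E_P:c(F)\to c(P)$. We embed $P_*$ isometrically in $F_*$ by composing with $E_P$.

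Compose the canonical expectation $c(F)\to L(\mathbb R)$ with a faithful state $\nu$ on $L(\mathbb R)$. This gives a faithful state $\tilde\omega$ that is preserved by every $\tilde E_P$. Moreover,
$$L^2(c(F),\tilde\omega)=L^2(F,\omega)\otimes L^2(\nu),\tag{4}$$
where $xf$ corresponds to $x\otimes f$ for $x\in F$ and $f\in L(\mathbb R)$.

**Lemma 4.** *Given countable subsets of $F$, $F_*$ and $c(F)$, there is a piece $P$ such that they lie in $P$, $P_*$ and $c(P)$ respectively. If $F$ is a factor, $P$ can be chosen to be a factor. If $F$ is a III₁ factor, $P$ can be chosen to be a III₁ factor.*

*Proof.* The modular orbits of countably many elements generate a piece. The functionals $\omega(\cdot\,a)$, $a\in F$, are dense in $F_*$, and they lie in $P_*$ when $a\in P$. By Kaplansky's theorem and σ-finiteness, each element of $c(F)$ is the strong limit of a sequence in the \*-algebra generated by $F$ and $L(\mathbb R)$. This proves the first assertion. Call the resulting piece $P_0$.

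Suppose that $F$ is a factor. Let $\xi$ be the GNS vector and $e$ the projection onto $\mathbb C\xi$. The \*-algebra spanned by the operators $aJbJ$, with $a,b\in F$, is strongly dense in $B(L^2(F))$. Given a piece $P_k$, choose contractions $T_{k,l}$ in this algebra that converge to $e$ pointwise on the separable space $L^2(P_k)$ as $l\to\infty$. Let $P_{k+1}\supset P_k$ be a piece containing all their coefficients $a,b$. Put $P=\bigvee_kP_k$.

An element $z\in\mathcal Z(P)$ commutes with every $T_{k,l}$. So for $x\in P_k$,
$$\|z\xi-ex\xi\|=\lim_l\|T_{k,l}(z-x)\xi\|\le\|z-x\|_\omega.$$
The right side can be made arbitrarily small, so $z\xi\in\mathbb C\xi$. Thus $P$ is a factor.

If $F$ is a III₁ factor, apply the same argument to the factor $(c(F),\tilde\omega)$ and the subalgebras $c(P_k)$. It makes $c(P)$ a factor, which means that $P$ is a III₁ factor. ∎

### 4.2. Proof that (a) implies (b)

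Fix a separable subspace $X\subset M_*$. There is a σ-finite projection $p$ with $\varphi=\varphi(p\cdot p)$ for all $\varphi\in X$. The factor summands of $pMp$ are corners of those of $M$, so $pMp$ satisfies (a). We may therefore assume that $M$ is σ-finite. Then $M$ is the direct sum of an algebra with diffuse center, possibly zero, and countably many factors.

It suffices to prove the following claim for each of these summands $F$.

**Claim.** *For every separable $X_F\subset F_*$, there is a piece $P$ with $X_F\subset P_*$ such that $P_{|\varphi|}$ is diffuse for every nonzero $\varphi\in X_F$.*

Indeed, apply the claim to the restrictions of $X$ to the summands. Let $Y$ be the predual of the direct sum of the resulting pieces. Then (F2) gives both the solutions and the girth curves in $Y$.

*Case 1: $\mathcal Z(F)$ is diffuse.* Choose $P$ with $X_F\subset P_*$ that contains a diffuse unital subalgebra of $\mathcal Z(F)$. Then $\mathcal Z(P)$ is diffuse, and (F1) applies.

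*Case 2: $F$ is a factor of neither type I nor type III₁.* By (F1), $F_\omega$ is diffuse. By Lemma 4, choose a factor piece $P$ with $X_F\subset P_*$ such that $P$ contains a diffuse unital subalgebra of $F_\omega$ and $c(P)$ contains a nonscalar element of $\mathcal Z(c(F))$. The first condition excludes type I, and the second excludes type III₁. Now apply (F1) to $P$.

*Case 3: $F$ is a III₁ factor that is not countably irreducible.* Choose a piece $N$ that is a III₁ factor, with $X_F\subset N_*$. Put $R=c(N)'\cap c(F)$.

We first show that $R$ is diffuse. Suppose that $r\in R$ is a minimal projection. Since $c(F)$ is a σ-finite factor, there are countably many partial isometries $w_n\in c(F)$ with $w_n^*w_n\le r$ and $\sum_nw_nw_n^*=1$. Let $a\in c(F)$ commute with $c(N)$, with $r$, and with every $w_n$. Then $ra=\lambda r$ for a scalar $\lambda$. Hence $aw_n=w_nra=\lambda w_n$ for all $n$, so $a=\lambda1$. As $c(N)$ is countably generated, $F$ is countably irreducible, a contradiction.

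For each $n$, choose a partition of unity $r_{n,1},\dots,r_{n,n}$ in $R$ with $\tilde\omega(r_{n,j})=1/n$. Since $\tilde E_N(R)\subset\mathcal Z(c(N))=\mathbb C$, we have
$$\tilde E_N(r_{n,j})=\tfrac1n1.\tag{5}$$
Choose a piece $P\supset N$ whose core contains every $r_{n,j}$.

Let $\chi$ be any faithful state on $N$, extended to $P$ by $E_N$. The Connes cocycle $[D\chi:D\omega]_t$ lies in $N$. It identifies $c(N)\subset c(P)$, together with its expectation, with
$$N\rtimes_{\sigma^\chi}\mathbb R\subset P\rtimes_{\sigma^\chi}\mathbb R.$$
In this realization, the projections $r_{n,j}$ belong to
$$L(\mathbb R)'\cap(P\rtimes_{\sigma^\chi}\mathbb R)=P_\chi\,\bar\otimes\,L(\mathbb R)\cong L^\infty(\mathbb R,P_\chi).$$
By (5), $(\chi\otimes\mathrm{id})(r_{n,j})=1/n$. Evaluation at almost any point of $\mathbb R$ therefore gives a partition of unity in $P_\chi$ into $n$ projections of weight $1/n$. Since $n$ is arbitrary, $P_\chi$ has no finite-dimensional summand. So it is diffuse.

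If $0\ne\chi\in N_*^+$ is not faithful, choose $\chi'\in N_*^+$ with support $1-s(\chi)$. Then $P_\chi$ is a corner of $P_{\chi+\chi'}$, and hence is diffuse. Finally, $\varphi\in N_*$ implies $|\varphi|\in N_*$. This proves the claim. ∎

### 4.3. Proof that (b) implies (a), and of part 2

Clearly (b) implies (c). Suppose that (a) fails. If $M$ has a type I factor summand, then by (F2) a state supported on a minimal projection violates (c).

Otherwise, let $F=pMp$ be a nonzero σ-finite corner of a countably irreducible III₁ summand. View $F_*$ as a subspace of $M_*$. By (F2), every solution of $(\diamondsuit)$ for a state with support $p$ belongs to $F_*$.

By Lemma 4, choose a piece $N\subset F$ that is a III₁ factor and satisfies $c(N)'\cap c(F)=\mathbb C$. For each piece $P\supset N$, let $G_P$ be the set of faithful states $\chi\in N_*$ with $P_\chi=\mathbb C$. By (F4), $G_P$ is comeagre in the state space of $N$, which is a perfect Polish space.

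Take $X=N_*$, and let $Y\subset M_*$ be any separable subspace. Choose a piece $P\supset N$ with $Y\cap F_*\subset P_*$, and take $\chi\in G_P$. A solution for $\chi$ in $Y$ would lie in $P_*$. This contradicts (F2) applied to $P$. Thus (b) fails, and part 1 is proved.

Now suppose that the density character of $M_*$ is less than $\mathrm{cov}(\mathcal M)$. Choose fewer than $\mathrm{cov}(\mathcal M)$ pieces $P_j\supset N$ such that $\bigcup_j(P_j)_*$ is dense in $F_*$. There is a state $\chi\in\bigcap_jG_{P_j}$.

Let $a\in F_\chi$ with $\chi(a)=0$. Each $E_{P_j}$ preserves $\chi$, so $E_{P_j}(a)\in(P_j)_\chi=\mathbb C$, and thus $E_{P_j}(a)=0$. A dense set of functionals therefore vanishes at $a$, so $a=0$. Hence $F_\chi=\mathbb C$, and (c) fails by (F2). This proves part 2. ∎

### 4.4. Proof of part 3

Let $N$ be a separable III₁ factor. By (F3), choose a faithful state $\omega$ with a Haar unitary $u\in N_\omega$. We build an increasing chain $(M_\alpha,\omega)$ with $M_0=N$, indexed by $\omega_1$ consecutive blocks of length $\mathfrak c$.

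At a successor step, given a faithful state $\chi_\alpha$ on $M_\alpha$, form the free product
$$M_{\alpha+1}=(M_\alpha,\chi_\alpha)*(L^\infty[0,1],dt).$$
Let $E_\alpha:M_{\alpha+1}\to M_\alpha$ be the canonical expectation, and extend $\omega$ as $\omega\circ E_\alpha$. At a limit step, take the inductive limit in the GNS representation of $\omega$. The modular groups are compatible, so $\omega$ stays faithful and every earlier algebra has an $\omega$-preserving expectation.

Each predual has density character at most $\mathfrak c$, hence cardinality at most $\mathfrak c^{\aleph_0}=\mathfrak c$. In the block starting at $\beta$, we can therefore let $\chi_\alpha$ run through all faithful states of $M_\beta$, extended by the expectation onto $M_\beta$. Let $M$ be the final limit. Its predual has density character $\mathfrak c$, since each of the $\mathfrak c$ successor steps enlarges the $L^2$ space.

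*Condition (c) holds.* The union of the spaces $(M_\beta)_*$ is dense in $M_*$. It is also closed, because the chain has uncountable cofinality. So every faithful state $\chi$ on $M$ lies in $(M_\beta)_*$ for the start $\beta$ of some block.

At some step of that block, $\chi|_{M_{\alpha+1}}$ is the free product state. Since $\chi$ is preserved by the expectation onto $M_{\alpha+1}$, the centralizer $M_\chi$ contains the corresponding copy of $L^\infty[0,1]$. It is therefore diffuse. Centralizers of nonfaithful states are corners of such algebras, as in §4.2. Now (F2) gives (c).

*Condition (a) fails.* The space $L^2(M_{\alpha+1},\omega)\ominus L^2(M_\alpha,\omega)$ is densely spanned by the elements $aw$, where $a\in M_\alpha$ and $w$ is a reduced word starting with a centered letter from $L^\infty[0,1]$. For two such elements $x=aw$ and $y=bw'$, freeness gives
$$E_\alpha(y^*u^nx)=\chi_\alpha(b^*u^na)\,E_\alpha(w'^*w).$$
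This tends to zero in norm, because $u^n\to0$ weak\*. Hence $\omega(y^*u^nxu^{-n})\to0$.

Taking the direct sum over $\alpha$, we see that $\operatorname{Ad}u^n\to0$ weakly on $L^2(M)\ominus L^2(N)$. In (4), $\operatorname{Ad}u$ acts only on the first tensor factor. Therefore $\{u\}'\cap c(M)\subset c(N)$, and
$$c(N)'\cap c(M)=\mathcal Z(c(N))=\mathbb C.$$
Thus $M$ is a countably irreducible III₁ factor. ∎
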